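\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bi}{\bfseries\itshape}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}

\title[Constant width and constant brightness]{A rigidity theorem for convex bodies of constant width and constant brightness in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakajima's problem asks whether a convex body in $\R^n$ of constant width and constant brightness is a ball. We prove that for large $n$ the answer is yes whenever a fixed share of the variation of the curvature function is carried by spherical harmonics of bounded degree. Neither smoothness nor closeness to a ball is assumed. We deduce an unconditional estimate: the brightness deficit of any such body is of smaller order than the square of the variation of its curvature function. In particular, the body coincides with a ball of the same width up to a fraction of its volume that tends to zero with $1/n$. The full problem remains open.
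\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K$ be a {\bi convex body\/} in $\R^n$, that is, a compact convex set with interior points. It has {\bi constant width\/} if its orthogonal projections onto lines all have the same length, and {\bi constant brightness\/} if its orthogonal projections onto hyperplanes all have the same $(n-1)$-dimensional volume. Each property is shared by many bodies other than balls. {\bi Nakajima's problem\/} asks whether, for $n\ge3$, a body with both properties must be a ball; see \cite[Chapter~3]{Gardner}.

In $\R^3$ this was proved for smooth bodies by Nakajima \cite{Nakajima} in 1926, and for arbitrary bodies by Howard \cite{Howard}. Following work of Chakerian \cite{Chakerian}, Howard and Hug \cite{HH1} showed that a smooth body with constant $i$-th and $j$-th projection functions, $i<j$, is a ball, except possibly when $(i,j)$ is $(1,n-1)$ or $(n-2,n-1)$. For $i=1$ and a range of $j$, smoothness was removed in \cite{HH2,Hug}. The pair $(1,n-1)$ is singled out in \cite{HH1} as the main open case, and is settled there for smooth bodies of revolution. The difficulty is that constant brightness gives only one scalar equation for the $n-1$ radii of curvature.

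This paper treats the pair $(1,n-1)$ in high dimensions, with no assumption of symmetry or smoothness. A body of constant width has a {\bi curvature function\/} $f$. This is the product of its radii of curvature, defined at almost every unit normal $u\in\s^{n-1}$. Let $\bar f$ be its mean and put
$$
\phi:=f/\bar f-1 .
$$
Norms on $\s^{n-1}$ refer to the uniform probability measure, and $\pi_k$ is the orthogonal projection onto the spherical harmonics of degree at most $k$.

\begin{thm}\label{thm:rigid}
For every $k\ge1$ and $\delta>0$ there is an $n_0$ with the following property. Let $n\ge n_0$, and let $K\subset\R^n$ be a convex body of constant width and constant brightness. If
\begin{equation}\label{hyp}
\|\pi_k\phi\|_2\ge\delta\|\phi\|_4,
\end{equation}
then $K$ is a Euclidean ball.
\end{thm}

Condition \eqref{hyp} is homogeneous in $\phi$, so the theorem applies to bodies arbitrarily close to a ball as well as to bodies far from one. As $\delta$ may be small, most of $\phi$ may lie in high degrees and may be discontinuous.

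Theorem~\ref{thm:rigid} leads to an inequality with no extra hypothesis. Let $B$ be the unit ball and $\kappa_n$ its volume. If $K$ has constant width $2$ and constant brightness $\beta\kappa_{n-1}$, then $\beta\le1$, with equality only for balls. Thus Nakajima's problem asks whether $\beta=1$.

\begin{thm}\label{thm:deficit}
There are numbers $\delta_n\to0$ such that every convex body in $\R^n$ of constant width $2$ and constant brightness $\beta\kappa_{n-1}$ satisfies
$$
\log(1/\beta)\le\delta_n\|\phi\|_4^2\le\delta_n .
$$
\end{thm}

\begin{cor}\label{cor:volume}
There are numbers $\delta_n'\to0$ such that every convex body $K\subset\R^n$ of constant width $2$ and constant brightness, with Steiner point at the origin, satisfies
$$
V_n(K\setminus B)+V_n(B\setminus K)\le\delta_n'\,\kappa_n .
$$
\end{cor}

In high dimensions this is a very fine kind of closeness: it distinguishes $B$ from $(1+1/n)B$. Constant width $2$ alone allows a volume below $0.9^n\kappa_n$ for large $n$ \cite{ABNPR}. Nor is it enough that both functions be nearly constant. An ellipsoid with half of its semiaxes equal to $1+n^{-1/2}$ and half equal to $1-n^{-1/2}$ has width and brightness constant up to factors $1+O(n^{-1/2})$, but its volume is $(e^{-1/2}+o(1))\kappa_n$.

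The pairs $(i,n-1)$ with $2\le i\le n-3$ are handled in \cite{HH1} by producing antipodal umbilic points. For the pair $(1,n-1)$ we obtain approximate umbilics.

\begin{cor}\label{cor:umbilic}
Let $K\subset\R^n$ have constant width $2$, constant brightness and a $C^2$ support function. Put $D(u):=\sum_i(r_i(u)-1)^2$, where the $r_i(u)$ are the radii of curvature. Then there is a $u_0\in\s^{n-1}$ with
$$
D(u_0)=D(-u_0)\le2\delta_n\|D\|_2 .
$$
In particular, if $\max D\le\Lambda\min D$ and $n\ge n_0(\Lambda)$, then $K$ is a ball.
\end{cor}

These results fall short of a solution of Nakajima's problem. They leave open the possibility of bodies whose curvature varies only in degrees that tend to infinity with $n$, and they do not settle any fixed dimension. The proof uses compactness and gives no rate for $\delta_n$.

The argument has three parts. Section~\ref{sec:bounds} gives curvature bounds that do not depend on $n$. Section~\ref{sec:laplace} contains the main inequality, Proposition~\ref{prop:main}. Roughly, it says that the average of $\phi$ over a parallel close to an equator is small, for \emph{every} choice of the pole. Section~\ref{sec:weights} shows that in high dimensions a function with a substantial part in low degrees cannot behave in this way. There are rare poles for which these averages are large, however close to the equator the parallel is.

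Several tools are borrowed. The measure used in Section~\ref{sec:laplace} is a moment measure in the sense of Cordero-Erausquin and Klartag \cite{CK}, and we use the functional Urysohn inequality with Rotem's proof \cite{Rotem}. Section~\ref{sec:weights} rests on the fourth moment theorem \cite{NuP,PT} and on the decomposition of Gaussian polynomials into asymptotically normal pieces. For this decomposition see De and Servedio \cite{DS}, Herry, Malicet and Poly \cite{HMP}, Assaad \cite{Assaad}, and, for an ultraproduct version, Jones \cite{Jones}. We include a short proof of the part that we need.

\section{Preliminaries}

Throughout, $n\ge3$ and $d:=n-1$. The letter $C$ and the symbol $O$ refer to absolute constants. We write $\sigma$ for the uniform probability measure on $\s^{n-1}$ and $\nabla$ for the spherical gradient. For a linear map, $|\cdot|$ is the Hilbert--Schmidt norm and $|\cdot|_{\rm op}$ is the operator norm. The $L^j$ norms of vector and matrix fields are those of $|\cdot|$. For standard facts on convex bodies see \cite{Schneider}.

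Let $K$ have constant width $2$ and constant brightness $\beta\kappa_{n-1}$. Its support function is $h(y)=|y|+p(y)$, where $p$ is odd and positively homogeneous of degree one. Both $|y|+p(y)$ and $|y|-p(y)$ are convex, so $p$ is locally of class $C^{1,1}$ away from the origin. The field $z:=\grad p$ is even, and on the sphere $z(u)=\nabla p(u)+p(u)u$. The boundary point of $K$ with outer normal $u$ is $u+z(u)$. For almost every $u\in\s^{n-1}$ the differential of $z$ is the selfadjoint map
$$
A(u):=d^2p(u)\big|_{u^\perp}.
$$
Its eigenvalues $r_i-1$ lie in $[-1,1]$, and $A(-u)=-A(u)$.

By the area formula, the surface area measure of $K$ has density $f=\det(I+A)$ with respect to spherical Lebesgue measure. The brightness function determines the even part of this measure \cite[Thm~3.3.2]{Gardner}, so $f(u)+f(-u)=2\beta$. Thus, almost everywhere,
\begin{equation}\label{basic}
\det(I\pm A)=\beta(1\pm\phi),\qquad \phi\ \text{is odd},\qquad|\phi|\le1 .
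\end{equation}

For $|t|\le1$ the body $\frac{1+t}2K+\frac{1-t}2(-K)$ has support function $|y|+tp(y)$ and constant width $2$. Its hyperplane projections have volume at most $\kappa_{n-1}$ by the isodiametric inequality, and at least $\beta\kappa_{n-1}$ by the Brunn--Minkowski inequality. Cauchy's surface area formula gives
\begin{equation}\label{S}
\beta\le S(t):=\int\det(I+tA)\,d\sigma\le1\qquad(|t|\le1).
\end{equation}

We place the Steiner point of $K$ at the origin. Then $\int z\,d\sigma=0$, and $p$ contains only harmonics of odd degree at least $3$. If $x\in K$ and $u\in\s^{n-1}$, then $|x-z(u)\pm u|\le2$, and hence $|x-z(u)|^2\le3$. Averaging over $u$ gives $|x|\le\sqrt3$. As $p$ is odd, it follows that
\begin{equation}\label{crude}
|p|\le\sqrt3-1<3/4\quad\text{on }\s^{n-1}.
\end{equation}
We put
$$
c:=\log(1/\beta),\qquad v:=V_n(K)/\kappa_n,\qquad\eps:=\|\phi\|_4\le1,\qquad P:=np\big|_{\s^{n-1}} .
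$$

The spherical harmonics of degree $j$ have eigenvalue $j(j+d-1)\ge jd$. Applying this to the components of $z$ and to $p$, we get
\begin{equation}\label{poincare}
\|z\|_2\le\frac{\|A\|_2}{\sqrt d},\qquad\|p\|_2\le\frac{\|z\|_2}{\sqrt d},\qquad\|p-\pi_kp\|_2\le\frac{\|z\|_2}{\sqrt{kd}} .
\end{equation}
The logarithmic Sobolev inequality on the sphere \cite{MW} implies, by \cite{AS}, that every Lipschitz function $G$ satisfies
\begin{equation}\label{moments}
\|G\|_j\le\|G\|_2+\sqrt{j/d}\;\|\nabla G\|_j\qquad(j\ge2).
\end{equation}

We also work in Gauss space; a reference is \cite{NP}. Let $Y,Z$ be independent standard Gaussian vectors in $\R^n$. Norms and expectations of functions on $\R^n$ refer to the law of $Y$. We extend $\phi$ and $P$ to functions homogeneous of degree zero, which does not change their norms. For $0\le q\le1$ let
$$
T_qG(y):=\E\,G\big(qy+\sqrt{1-q^2}\,Z\big).
$$
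This operator is selfadjoint and preserves positivity and parity. It multiplies the {\bi Wiener chaos\/} of order $g$, the span of the Hermite polynomials of total degree $g$, by $q^g$. Nelson's hypercontractivity theorem gives $\|T_qG\|_2\le\|G\|_r$ if $1<r\le2$ and $q^2\le r-1$. It also shows that, on polynomials of bounded degree, the $L^j$ norms with $j<\infty$ are equivalent uniformly in $n$.

The elements of the chaos of order $g$ are the multiple integrals $I_g(\vartheta)$ of symmetric $g$-tensors $\vartheta$. The {\bi fourth moment theorem\/} of Nualart--Peccati and Peccati--Tudor \cite[Thms~5.2.7 and 6.2.3]{NP} contains the following two statements. A sequence $I_g(\vartheta_n)$ with variance tending to $1$ is asymptotically standard normal if the contractions $\vartheta_n\otimes_l\vartheta_n$, $0<l<g$, tend to zero in Hilbert--Schmidt norm. Finitely many asymptotically normal sequences, each in a chaos of fixed order, are jointly asymptotically normal if their covariances converge.

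\section{Curvature bounds independent of the dimension}\label{sec:bounds}

\begin{lemma}\label{lem:exp}
We have $\int e^{|A|^2/18}\,d\sigma\le C$ and
\begin{equation}\label{deficit}
v=\beta\Big(1+\int p\phi\,d\sigma\Big)\le1,\qquad c\le-2d\int p\phi\,d\sigma\le2\eps\|A\|_2\le C .
\end{equation}
\end{lemma}

\begin{proof}
For $|\lambda|\le1$,
$$
(1+\lambda/2)^2\ge(1+\lambda)(1+\lambda^2/8)\ge(1+\lambda)e^{\lambda^2/9}.
$$
Hence $\det(I+A/2)\ge\sqrt f\,e^{|A|^2/18}$. The function $|A|$ is even, and $\sqrt{f(u)}+\sqrt{f(-u)}\ge\sqrt{2\beta}$. So $S(1/2)\le1$ and Jensen's inequality yield
\begin{equation}\label{expbeta}
\int e^{|A|^2/18}\,d\sigma\le\sqrt{2/\beta},\qquad\|A\|_2^2\le9(c+1).
\end{equation}

The formula for $v$ follows from $v=\int hf\,d\sigma$ and \eqref{basic}. The isoperimetric inequality says that $v\le\beta^{n/d}$. Therefore $v\le1$ and $1-e^{-c/d}\le-\int p\phi\,d\sigma$. By \eqref{crude}, $K$ contains $B/4$, so $c/d\le\log4$, and in this range $1-e^{-c/d}\ge c/(2d)$. With \eqref{poincare} we obtain
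$$
c\le-2d\int p\phi\,d\sigma\le2\eps\|A\|_2\le6\sqrt{c+1}.
$$
Thus $c\le37$, and \eqref{expbeta} completes the proof.
\end{proof}

\begin{prop}\label{prop:bounds}
There is an absolute constant $\omega>0$ such that $\int e^{\omega|P|}\,d\sigma\le2$. Moreover,
$$
\|A\|_3+\|P\|_3\le C\eps,\qquad\log(1/v)\le C\eps^2,\qquad|v-\beta|\le C\eps^2/n .
$$
In particular, $K$ is a ball if $\eps=0$.
\end{prop}

\begin{proof}
Since $\big|\nabla|z|\big|\le|A|_{\rm op}$ and $|\nabla p|\le|z|$, two applications of \eqref{moments}, together with \eqref{poincare}, give
\begin{equation}\label{Pj}
\|P\|_j\le Cj\big(\|A\|_2+\big\||A|_{\rm op}\big\|_j\big)\qquad(j\ge2).
\end{equation}
As $|A|_{\rm op}\le1$ and $\|A\|_2\le C$, we have $\|P\|_j\le Cj$. This proves the first assertion.

By \eqref{basic}, $\det(I-A^2)=\beta^2(1-\phi^2)$. Hence
\begin{equation}\label{pointwise}
|A|^2\le2c-\log(1-\phi^2)\le2c+2\phi^2\quad\text{where }|\phi|\le1/2 .
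\end{equation}
The set where $|\phi|>1/2$ has measure at most $16\eps^4$. By H\"older's inequality and Lemma~\ref{lem:exp}, the $L^3$ norm of $A$ over this set is at most $2\eps\|A\|_{12}\le C\eps$. Using \eqref{deficit}, we find
$$
\|A\|_3\le\sqrt{2c}+C\eps\le2\sqrt{\eps\|A\|_3}+C\eps,
$$
and so $\|A\|_3\le C\eps$. Now \eqref{Pj} gives $\|P\|_3\le C\eps$, whence $|\int p\phi\,d\sigma|\le C\eps^2/n$. This integral is also at most $3/4$ in absolute value, so the remaining estimates follow from \eqref{deficit}.
\end{proof}

\section{Laplace transforms and the curvature function}\label{sec:laplace}

\subsection{An inequality along rays}

Let $\Psi:=h^2/2$. Its Legendre transform $\Psi^*$ is half the square of the gauge function of $K$. Writing $u=y/|y|$, we have $\det d^2\Psi(y)=h(u)^{n+1}f(u)$ almost everywhere. Define
\begin{equation}\label{F}
F(y):=h(u)^{n+1}f(u)\,e^{|y|^2/2-\Psi(y)},\qquad W(\xi):=\E\,F(\xi+Z).
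\end{equation}
For $K=B$ both functions are identically $1$. The next proposition uses only that $K$ has constant width.

\begin{prop}\label{prop:main}
We have $W(0)=v$, and for all $\xi\in\R^n$ and $T>0$,
\begin{equation}\label{main}
\int_0^T\log\frac{v^2}{W(t\xi)W(-t\xi)}\,\frac{dt}{t^2}\le\frac{2\log(1/v)+\E\,p(T\xi+Z)^2}{T}.
\end{equation}
\end{prop}

\begin{proof}
The map $\grad\Psi$ is Lipschitz, and almost every $x$ has exactly one preimage under it, namely $\grad\Psi^*(x)$. By homogeneity, $\Psi^*(\grad\Psi(y))=\Psi(y)$. The area formula therefore gives
$$
W(\xi)=(2\pi)^{-n/2}e^{-|\xi|^2/2}\int_{\R^n}e^{\la\xi,\grad\Psi^*(x)\ra-\Psi^*(x)}\,dx .
$$
We compare $W$ with the function $\ell$ defined by
$$
e^{\ell(\xi)}:=(2\pi)^{-n/2}e^{-|\xi|^2/2}\int_{\R^n}e^{\la\xi,x\ra-\Psi^*(x)}\,dx .
$$
Both are smooth, and $W(0)=e^{\ell(0)}=v$.

Let $\mu$ be the probability measure with density proportional to $e^{\la\xi,x\ra-\Psi^*(x)}$. Integration by parts gives $\int\grad\Psi^*\,d\mu=\xi$, and differentiation gives $\int x\,d\mu=\xi+\grad\ell(\xi)$. By Jensen's inequality,
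\begin{equation}\label{jensen}
\log W(\xi)-\ell(\xi)=\log\int e^{\la\xi,\grad\Psi^*(x)-x\ra}\,d\mu(x)\ge-\la\xi,\grad\ell(\xi)\ra .
\end{equation}

Next we bound $\ell$ from above. The Legendre transform of $\Psi^*-\la\xi,\cdot\,\ra$ is $\Psi(\xi+\cdot\,)$. By the functional Santal\'o inequality \cite{AKM}, there is a point $x_0$ such that
$$
\int e^{\la\xi,x\ra-\Psi^*(x)}\,dx\int e^{\la x_0,y\ra-\Psi(\xi+y)}\,dy\le(2\pi)^n .
$$
By Jensen's inequality, the second integral is at least $(2\pi)^{n/2}\exp(n/2-\E\Psi(\xi+Z))$. Hence
$$
\ell(\xi)\le\E\big[\Psi(\xi+Z)-|\xi+Z|^2/2\big].
$$
Since $K$ has constant width, $\Psi(y)+\Psi(-y)=|y|^2+p(y)^2$. Therefore
\begin{equation}\label{urysohn}
\ell(\xi)+\ell(-\xi)\le\E\,p(\xi+Z)^2 .
\end{equation}

Finally let $\chi(t):=\ell(t\xi)+\ell(-t\xi)-2\log v$, so that $\chi(0)=\chi'(0)=0$. Adding \eqref{jensen} at $t\xi$ and at $-t\xi$, we obtain
$$
\log\frac{v^2}{W(t\xi)W(-t\xi)}\le t\chi'(t)-\chi(t)=t^2\Big(\frac{\chi(t)}t\Big)' .
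$$
Thus the left side of \eqref{main} is at most $\chi(T)/T$, and \eqref{urysohn} finishes the proof.
\end{proof}

\subsection{The even and odd parts of $W$}

Write $G^\pm(y):=\frac12(G(y)\pm G(-y))$. We now use constant brightness to show that $W^+$ is nearly constant, while $W^-$ is nearly a smoothed version of $v\phi$. For $t>0$ put
$$
q(t):=t/\sqrt{1+t^2}.
$$

\begin{lemma}\label{lem:compare}
There are absolute constants $t_0\in(0,1)$ and $m\in[2,\infty)$ with the following property. Let $0<t\le t_0$, $q=q(t)$ and $\varrho:=t^2+n^{-1/2}$. Then every bounded measurable function $\Theta\ge0$ on $\R^n$ satisfies
\begin{align}
\E\big[\Theta(Y)\,|W^+(tY)-v|\big]&\le C\eps^2t^2\sup\Theta,\label{c1}\\
\E\big[\Theta(Y)\,|W^+(tY)-v|\big]&\le C\eps^2\varrho\,\|T_q\Theta\|_m,\label{c2}\\
\big|\E[\Theta(Y)W^-(tY)]-v\,\E[\phi\,T_q\Theta]\big|&\le C\eps\varrho\,\|T_q\Theta\|_m.\label{c3}
\end{align}
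\end{lemma}

\begin{proof}
Let $\theta:=\min\{1/30,\omega/300\}$, and put
$$
r:=1+\theta/6,\qquad r':=1+\theta/3,\qquad t_0^2:=\theta/6,\qquad m:=r/(r-1).
$$
Since $r\le6/5$, H\"older's inequality and Proposition~\ref{prop:bounds} give
\begin{equation}\label{holder}
\big\|P^2(1+P^2)e^{21\theta|P|}\big\|_r\le\|P\|_3^2\,\big\|(1+P^2)e^{21\theta|P|}\big\|_6\le C\eps^2 .
\end{equation}

Put $F_t(y):=F(\sqrt{1+t^2}\,y)$, so that $W(ty)=T_qF_t(y)$. In the rest of the proof, $h$ and $p$ are evaluated at $u=y/|y|$. By \eqref{basic} and \eqref{F},
$$
F_t=\beta(1+\phi)e^{a},\qquad a:=(n+1)\log(1+p)-(1+t^2)|y|^2(p+p^2/2).
$$
The part of $a$ that is linear in $p$ is the odd function
$$
b:=P\cdot\frac{n+1-(1+t^2)|y|^2}{n},
$$
and $|a-b|\le C(1+|y|^2/n)P^2/n$ by \eqref{crude}.

Under the Gaussian measure, $|y|$ and $u$ are independent. Let $[\,\cdot\,]_j$ be the $L^j$ norm with respect to $|y|$, for fixed $u$. For each fixed $j$,
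\begin{equation}\label{radial}
[b]_j\le C_j\varrho|P|,\qquad[a-b]_j\le C_jP^2/n .
\end{equation}
Let $1\le j\le r'$ and $\theta':=j(1+t^2)-1\le\theta$. By \eqref{crude}, $|1-h^{-2}|\le20|p|\le15$, so $\theta'|1-h^{-2}|\le1/2$. The formula $\E e^{-\lambda|Y|^2/2}=(1+\lambda)^{-n/2}$ for $\lambda>-1$ yields
\begin{equation}\label{ea}
[e^a]_j^j=h^{j+(j-1)n}\big(1+\theta'(1-h^{-2})\big)^{-n/2}\le2e^{21\theta|P|}.
\end{equation}

Let $R:=e^a-1-b$. Then $|R|\le a^2(1+e^a)+|a-b|$. We apply H\"older's inequality in the radial variable, using \eqref{ea} with $j=r'$ and \eqref{radial}. This gives
$$
[R]_r\le C\varrho P^2(1+P^2)e^{21\theta|P|},
$$
and so $\|R\|_r\le C\eps^2\varrho$ by \eqref{holder}. Also $\|b\|_3\le C\eps\varrho$, and hence $\|\phi b\|_r\le C\eps^2\varrho$. In the identity
$$
F_t/\beta=(1+\phi b)+(\phi+b)+(1+\phi)R
$$
the first bracket is even and the second is odd. Since $|v-\beta|\le C\eps^2/n$, we conclude that
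\begin{equation}\label{Fpm}
\|F_t^+-v\|_r\le C\eps^2\varrho,\qquad\|F_t^--v\phi\|_r\le C\eps\varrho .
\end{equation}
As $W^\pm(ty)=T_qF_t^\pm(y)$, and $T_q$ is selfadjoint and preserves positivity, \eqref{c2} and \eqref{c3} follow from \eqref{Fpm} by H\"older's inequality.

For \eqref{c1} we have to remove the term $n^{-1/2}$. By \eqref{ea} with $j=1$,
$$
\E F_t-v=\int fh\Big(\big(1+t^2(1-h^{-2})\big)^{-n/2}-1\Big)\,d\sigma .
$$
The logarithm of the power in the integrand equals $-t^2P+O(t^2P^2/n)$, and its absolute value is at most $20t^2|P|$. The integrand is therefore $-t^2fP+O(t^2P^2e^{21\theta|P|})$. Since $\int fP\,d\sigma=\beta\int\phi P\,d\sigma=O(\eps^2)$, we obtain from \eqref{holder} that
$$
|\E F_t-v|\le C\eps^2t^2 .
$$
The function $G:=F_t^+-v$ is even, so it has no component in the first chaos. Because $q\le t\le t_0=\sqrt{r-1}$, hypercontractivity and \eqref{Fpm} give
$$
\|T_qG-\E G\|_2\le(q/t_0)^2\|T_{t_0}G\|_2\le Ct^2\|G\|_r\le C\eps^2t^2 .
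$$
The last two estimates show that $\|T_qG\|_2\le C\eps^2t^2$, which implies \eqref{c1}.
\end{proof}

\section{Weights adapted to a polynomial}\label{sec:weights}

We will average \eqref{main} over $\xi$ with a weight $\Theta$. The next lemma supplies the weight. Its point is that $a$, $\lambda$ and $M$ do not depend on $\eta$: however small $q$ is, $T_q\Theta$ can be made to correlate with a given function that has a part in low degree.

\begin{lemma}\label{lem:weights}
Fix $k\ge1$. For $n$ in an infinite set, let $\psi_n$ be an odd function on $\R^n$ with $\|\psi_n\|_2\le1$, and let $H_n$ be a polynomial of degree at most $k$ with $\|H_n\|_2=1$. Assume that $\inf_n\E[\psi_nH_n]>0$. Then, after passing to a subsequence, there are $a,\lambda\in(0,1]$ such that the following holds.

For all $L\ge2$ and $m\in[2,\infty)$ there is an $M<\infty$ such that, for each $\eta\in(0,1/L)$, there is a uniformly bounded sequence of functions $\Theta_n\ge0$ with $\lim_n\E\Theta_n\le1$ and
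\begin{alignat}{2}
\lim_n\|T_q\Theta_n\|_m&\le M&\qquad&\text{for }0<q\le L\eta,\label{w1}\\
\lim_n\E[\psi_nT_q\Theta_n]&\ge a&&\text{for }\eta\le q\le(1+\lambda)\eta.\label{w2}
\end{alignat}
\end{lemma}

\begin{proof}
{\bf Step 1.} We find asymptotically normal polynomials on which $\psi_n$ depends. Fix a free ultrafilter $\mathcal U$ on the set of indices. Let $\mathcal H$ be the Hilbert space of $L^2$-bounded sequences $(G_n)$, modulo null sequences, with the inner product $\lim_{\mathcal U}\E[G_nG_n']$. Let $\mathcal P_g$ be the closed subspace represented by sequences of polynomials of degree at most $g$. By the equivalence of norms on polynomials, multiplication $\mathcal P_l\times\mathcal P_{g-l}\to\mathcal P_g$ is well defined and continuous.

For $g\ge1$, let $\mathcal Q_g$ consist of the elements of $\mathcal P_g$ that are orthogonal to $\mathcal P_{g-1}$ and to all products $GG'$ with $G\in\mathcal P_l$, $G'\in\mathcal P_{g-l}$ and $0<l<g$. By induction on $g$, the space $\mathcal P_g$ is the closed span of the constants and of the products $G_1\cdots G_j$ with $G_i\in\mathcal Q_{g_i}$ and $\sum g_i\le g$. By assumption $(\psi_n)$ is not orthogonal to $\mathcal P_k$, so it is not orthogonal to some such product. We orthonormalize the factors within each $\mathcal Q_g$. This gives orthonormal elements $(y_{n,i})_n\in\mathcal Q_{g_i}$, $i=1,\dots,N$, and a polynomial $Q$ on $\R^N$ such that
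\begin{equation}\label{Q}
\lim_{\mathcal U}\E[\psi_nQ(y_n)]\ne0,\qquad y_n:=(y_{n,1},\dots,y_{n,N}).
\end{equation}

An element of $\mathcal Q_g$ is orthogonal to $\mathcal P_{g-1}$, so it has a representative $I_g(\vartheta_n)$ in the chaos of order $g$. We take the $y_{n,i}$ of this form. For symmetric tensors $\vartheta',\vartheta''$ of orders $l$ and $g-l$,
$$
\E[I_g(\vartheta_n)I_l(\vartheta')I_{g-l}(\vartheta'')]=g!\,\la\vartheta_n,\vartheta'\otimes\vartheta''\ra .
$$
So for $0<l<g$ the operator norm of $\vartheta_n$, viewed as an $n^l\times n^{g-l}$ matrix, tends to zero along $\mathcal U$. Its Hilbert--Schmidt norm is bounded, and hence $\vartheta_n\otimes_l\vartheta_n\to0$ along $\mathcal U$. We pass to a subsequence along which these finitely many limits, the limits of the covariances of $y_n$, and \eqref{Q} are ordinary limits.

{\bf Step 2.} We identify the action of $T_q$ in the limit. Let $X,X'$ be independent standard Gaussian vectors in $\R^N$, and put
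$$
X^q_i:=q^{g_i}X_i+\sqrt{1-q^{2g_i}}\,X_i',\qquad\overline T_q\Xi(x):=\E[\Xi(X^q)\mid X=x].
$$
By the fourth moment theorem, applied to functions of $(Y,Z)$, the pair
$$
\big(y_n(Y),\,y_n(qY+\sqrt{1-q^2}\,Z)\big)
$$
converges in law to $(X,X^q)$ for each $q$. It follows that, for bounded continuous $\Xi$,
\begin{equation}\label{intertwine}
\big\|T_q(\Xi\circ y_n)-(\overline T_q\Xi)\circ y_n\big\|_2\to0 .
\end{equation}
Indeed, $\|T_qG\|_2^2=\E[G\,T_{q^2}G]$, so the squared norms of both terms and their inner product all tend to $\|\overline T_q\Xi\|_2^2$. By boundedness, \eqref{intertwine} also holds in $L^m$.

The signed measures $\Xi\mapsto\E[\psi_n\Xi(y_n)]$ on $\R^N$ are bounded and tight, by the Cauchy--Schwarz inequality. Along a further subsequence they converge weakly, and the limit is bounded by $\|\Xi\|_2$. So there is a function $\psi$ on $\R^N$ with $\|\psi\|_2\le1$ and
\begin{equation}\label{weak}
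\E[\psi_n\Xi(y_n)]\to\E[\psi\,\Xi]
\end{equation}
for all bounded continuous $\Xi$. All moments of $y_n$ are bounded, so \eqref{weak} extends to polynomials $\Xi$. By \eqref{Q}, $\psi\ne0$.

{\bf Step 3.} For $s\in\R^N$ and $\tau>0$ let
$$
e_s(x):=e^{\la s,x\ra-|s|^2/2},\qquad s(\tau):=(\tau^{g_1}s_1,\dots,\tau^{g_N}s_N).
$$
Then $\E e_s=1$ and $\overline T_qe_s=e_{s(q)}$. The functions $e_s$ span a dense subspace of $L^2$, so $\E[\psi e_s]\ne0$ for some $s$. We may assume that this number is positive. Indeed, $\psi_n$ is odd, so replacing $y_n(\cdot)$ by $y_n(-\,\cdot)$ changes the sign of $\psi$. By continuity there are $a,\lambda\in(0,1]$ with
$$
\E[\psi\,e_{s(\tau)}]\ge2a\qquad\text{for }1\le\tau\le1+\lambda .
$$

Given $L$ and $m$, let $M:=\|e_{s(L)}\|_m$. Given $\eta$, let $\Xi$ be the minimum of $e_{s(1/\eta)}$ and a constant so large that $\|\Xi-e_{s(1/\eta)}\|_2\le a$. Put $\Theta_n:=\Xi\circ y_n$. Then $\E\Theta_n\to\E\,\Xi\le1$, and
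$$
0\le\overline T_q\Xi\le e_{s(q/\eta)},\qquad\|\overline T_q\Xi-e_{s(q/\eta)}\|_2\le a .
$$
Since $\|e_{s(\tau)}\|_m$ is nondecreasing in $\tau$, \eqref{w1} and \eqref{w2} follow from \eqref{intertwine} and \eqref{weak}.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:rigid}}

Suppose that, for some $k$ and $\delta$, there are counterexamples in infinitely many dimensions $n$. We normalize them as in Section~2 and usually omit the index $n$. By Proposition~\ref{prop:bounds}, $\eps>0$. The functions $\psi_n:=\phi/\eps$ are odd and satisfy $\|\psi_n\|_2\le1$.

By \eqref{hyp}, along a subsequence there is a fixed $j\in\{1,\dots,k\}$ such that the spherical harmonic component $\phi_j$ of $\phi$ has norm at least $\delta\eps/\sqrt k$. Let $H_n$ be the polynomial $|y|^j\phi_j(y/|y|)$, divided by its norm. Then
$$
\E[\psi_nH_n]=\frac{\|\phi_j\|_2}{\eps}\cdot\frac{\E|Y|^j}{(\E|Y|^{2j})^{1/2}},
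$$
and the last factor tends to $1$. So Lemma~\ref{lem:weights} applies and provides a subsequence and numbers $a,\lambda$.

Take $m$ and $t_0$ from Lemma~\ref{lem:compare}. Fix $L\ge4$ and the corresponding $M$. Then fix $\eta\in(0,t_0/L)$ and the corresponding $\Theta_n$. Put
$$
T:=L\eta,\qquad J:=\{t>0:\eta\le q(t)\le(1+\lambda)\eta\}.
$$
Then $J\subset[\eta,4\eta]\subset(0,T]$. Since $1/t=\sqrt{q(t)^{-2}-1}$, we have
\begin{equation}\label{J}
\int_J\frac{dt}{t^2}\ge\frac1\eta-\frac1{(1+\lambda)\eta}\ge\frac\lambda{2\eta}.
\end{equation}

We bound the integrand of \eqref{main} from below. Note that $W(\xi)W(-\xi)=(W^+)^2-(W^-)^2$ and $|W^-|<W^+$, where $W^\pm$ are evaluated at $\xi$. For $0\le\alpha\le1$,
\begin{align*}
\log\frac{v^2}{W(\xi)W(-\xi)}&\ge\Big(\frac{W^-}{W^+}\Big)^2-\frac2v(W^+-v)\\
&\ge\frac{2\alpha}vW^--\alpha^2-\frac4v|W^+-v|.
\end{align*}
The second step uses $x^2\ge2\alpha x-\alpha^2$ and $|W^-/W^+-W^-/v|\le|W^+-v|/v$.

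We apply this at the point $tY$, with $\alpha=a\eps$ for $t\in J$ and $\alpha=0$ otherwise. We insert the result in \eqref{main} with $\xi=Y$, multiply by $\Theta_n(Y)/\eps^2$, and take expectations. By Proposition~\ref{prop:bounds}, $\log(1/v)\le C\eps^2$, $1/v\le C$, and
$$
\E\,p(TY+Z)^2=n(1+T^2)\int p^2\,d\sigma\le C\eps^2/n .
$$
We obtain
\begin{equation}\label{tested}
\int_JU_n(t)\,\frac{dt}{t^2}\le C\int_0^TE_n(t)\,dt+\frac CT\Big(\E\Theta_n+\frac{\sup\Theta_n}n\Big),
\end{equation}
where
\begin{align*}
U_n(t)&:=\frac{2a}{v\eps}\,\E[\Theta_n(Y)W^-(tY)]-a^2\,\E\Theta_n,\\
E_n(t)&:=\frac1{\eps^2t^2}\,\E\big[\Theta_n(Y)\,|W^+(tY)-v|\big].
\end{align*}

By \eqref{c3} and \eqref{c1}, the functions $U_n$ and $E_n$ are bounded uniformly in $n$ and $t$. For each fixed $t\in(0,T]$, \eqref{c2} and \eqref{w1} give $\limsup_nE_n(t)\le CM$. For each $t\in J$, \eqref{c3}, \eqref{w1} and \eqref{w2} give
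$$
\liminf_nU_n(t)\ge2a^2-CMt^2-a^2\ge a^2/2,
$$
provided that $\eta$ is small enough in terms of $a$ and $M$. Let $n\to\infty$ in \eqref{tested}. By Fatou's lemma and \eqref{J},
$$
\frac{a^2\lambda}{4\eta}\le CML\eta+\frac C{L\eta}.
$$
We multiply by $\eta$ and let $\eta\to0$. As $M$ does not depend on $\eta$, this yields $a^2\lambda\le C/L$. But $a$ and $\lambda$ do not depend on $L$, so a large $L$ gives a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:deficit}}

Let $\delta_n$ be the supremum of $c/\eps^2$ over all bodies in $\R^n$ of constant width $2$ and constant brightness other than balls, and put $\delta_n=0$ if there are none. By \eqref{deficit} and Proposition~\ref{prop:bounds}, $\delta_n\le C$.

Fix $k$ and $\delta$, and let $n\ge n_0(k,\delta)$. By Theorem~\ref{thm:rigid}, each of these bodies satisfies $\|\pi_k\phi\|_2<\delta\eps$. From \eqref{deficit}, \eqref{poincare} and Proposition~\ref{prop:bounds} we get
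$$
c\le2\Big|\int P\phi\,d\sigma\Big|\le2\|P\|_2\|\pi_k\phi\|_2+2\|P-\pi_kP\|_2\|\phi\|_2\le C(\delta+k^{-1/2})\eps^2 .
$$
Since $k$ and $\delta$ are arbitrary, $\delta_n\to0$.\qed

\subsection{Proof of Corollary~\ref{cor:volume}}

Consider any sequence of such bodies with $n\to\infty$. By Theorem~\ref{thm:deficit} and Proposition~\ref{prop:bounds}, $\beta\to1$ and $v\to1$. By \eqref{S}, the polynomials $S$ tend to $1$ on $[-1,1]$.

They are also uniformly bounded on the complex disc $|\zeta|\le1/20$. Indeed, $|1+w|^2\le e^{2\operatorname{Re}w+|w|^2}$ and the convexity of the exponential function give, on this disc,
$$
|\det(I+\zeta A)|\le e^{|\tr A|/20+|A|^2/800}\le\tfrac1{10}e^{|\tr A|/2-|A|^2/4}+\tfrac9{10}e^{|A|^2/18}.
$$
Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, the first exponential on the right has integral at most $S(1/2)+S(-1/2)\le2$. The second has bounded integral by Lemma~\ref{lem:exp}.

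By Vitali's theorem, $S''(0)\to0$. On the other hand $A=\nabla^2p+pI$, and Bochner's formula gives
$$
S''(0)=\int\big((\tr A)^2-|A|^2\big)\,d\sigma=-(d-1)\int\big(|\nabla p|^2-d\,p^2\big)\,d\sigma .
$$
As $p$ contains only degrees at least $3$, we have $\|\nabla p\|_2^2\ge3d\|p\|_2^2$. It follows that $n\|z\|_2^2\to0$ and $\|P\|_2\to0$.

Now decompose $K$ into the segments from the origin to the boundary points $u+z(u)$. Using $|u+z|^2=1+2p+|z|^2$ and $hf\le4$, we obtain
$$
\frac{V_n(K\setminus B)}{\kappa_n}=\int hf\,\big(1-|u+z|^{-n}\big)_+\,d\sigma\le4\int\Big(|P|+\frac n2|z|^2\Big)\,d\sigma\to0 .
$$
Finally, $V_n(B\setminus K)=V_n(K\setminus B)+(1-v)\kappa_n$.\qed

\subsection{Proof of Corollary~\ref{cor:umbilic}}

Here $D=|A|^2$, which is even. The odd function $\phi$ is continuous, so it vanishes at some $u_0$, and $D(u_0)\le2c$ by \eqref{pointwise}. At every point,
$$
1-|A|^2\le\det(I-A^2)=\beta^2(1-\phi^2)\le1-\phi^2,
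$$
so that $\phi^2\le D$. By Theorem~\ref{thm:deficit},
$$
D(u_0)\le2\delta_n\|\phi^2\|_2\le2\delta_n\|D\|_2 .
$$
If $\max D\le\Lambda\min D$ and $2\delta_n\Lambda<1$, then $D\equiv0$, and $K$ is a ball.\qed

\end{document}
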